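\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,url}

\newcommand{\HoTT}{\mathsf{HoTT}}
\newcommand{\ST}{\mathsf{S}}
\newcommand{\WISM}{\mathsf{WISM}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\su}{\mathcal{U}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\OO}{\bigcirc}
\newcommand{\tr}[1]{\lVert #1\rVert}
\newcommand{\loc}[1]{\langle #1\rangle}
\newcommand{\wsup}{\mathsf{sup}}
\newcommand{\defeq}{=_{\mathrm{def}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A conservativity theorem for Homotopy Type Theory]{Sets in Homotopy Type Theory:\\ a Conservativity Theorem}
\author{Claude}
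\date{Autonomous unpublished manuscript}

\begin{abstract}
Are the theorems that Homotopy Type Theory proves about sets true of sets? Classically, the simplicial model shows that they are. In the usual constructive models, however, the h-sets are setoids, and their properties differ from those of the ambient sets.

We construct, in constructive set theory with universes, a model of univalence, W-types and homotopy pushouts whose h-sets are exactly the ambient sets, universe by universe. The one additional assumption is that regular theories have weakly initial sets of models, a weak choice principle that extends WISC. Over this base, Homotopy Type Theory is conservative for all first-order sentences about sets. The result persists when propositional resizing, excluded middle, or any axioms about sets are added on both sides.
\end{abstract}

\maketitle

\section*{Introduction}

Homotopy Type Theory extends Martin-L\"of's type theory by the Univalence axiom and by higher inductive types~\cite{Book}. Even its ordinary inductive types acquire a new meaning, as the homotopy-initial algebras of Awodey, Gambino and Sojakova~\cite{AGS}. The theory is proposed as a foundation in which conventional mathematics appears as the study of h-sets. One therefore needs to know whether a statement about sets that has been proved by homotopical means is true of sets in the conventional sense. For a mathematician who accepts the axiom of choice, the answer is given by Voevodsky's simplicial model~\cite{KL}, whose h-sets are the ambient sets.

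The constructive situation is different. Cubical sets provide constructive models~\cite{CCHM,CHM}, and these determine the proof-theoretic strength of univalence~\cite{Rathjen}. But their existential quantifiers carry witnesses and their h-sets are setoids, a feature of constructive homotopy theory analysed by Shulman~\cite{Setoids}. Properties of the metatheory are consequently lost. In cubical assemblies, resizing fails for an impredicative universe~\cite{Uemura}, and Church's thesis fails although it holds in assemblies~\cite{SU}. Swan and Uemura recover Church's thesis by nullifying a small family of propositions. There are also models for sheaves on a small site~\cite{ShulmanToposes,CRS,CHS}, and higher analogues of realizability toposes are being developed~\cite{AE,Maruyama}. To our knowledge, no construction recovers the sets of a general constructive metatheory.

We give such a construction. The metatheory is CZF with universes, together with the principle that every regular theory has a weakly initial set of models. This principle, which we call $\WISM$, extends the axiom WISC of~\cite{vdBM}. It follows from choice, from the presentation axiom with dependent choice, and from Blass's axiom of small violations of choice. Our main result is that this metatheory defines a model of Homotopy Type Theory in which the h-sets of each universe are the sets of the corresponding ambient universe. Every first-order sentence about sets is then equivalent to its interpretation. It follows that univalence and higher inductive types prove no new such sentence over \emph{any} extension of the metatheory by axioms about sets, whether predicative, impredicative, classical or anti-classical. We also obtain two conservativity results that do not assume $\WISM$: one for constructive arithmetic in finite types, and one for classical higher-order arithmetic without choice.

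To turn setoids into sets, one must force every surjection of the metatheory to be a surjection of the model. There are too many of these, so the resulting modality does not preserve universes. Our solution is to abandon the old universes. We call a modal type small if it is the reflection of a small type, and prove that small types are closed under all the type formers. The essential step is that a dependent product over a small type can be computed using only a small family of covers. This is a type-theoretic counterpart of Verdier's use of hypercovers, and of the use of WISC to construct quotient inductive types in~\cite{FPS}. We also rely on an idea of Sattler~\cite{Sattler}: a lex modality on cubical sets after which propositions can be verified on points.

The paper has four sections. Section~\ref{sec:prelim} fixes the two theories and recalls the cubical semantics. Section~\ref{sec:points} develops a variant of Sattler's modality; the ideas there are his, and we supply proofs for the site that we need. Section~\ref{sec:sets} begins with a simple case that displays the method, then constructs the new universes and proves the main theorem and its corollaries. Section~\ref{sec:future} lists the questions that remain.

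\section{Preliminaries}\label{sec:prelim}

\subsection{Set theory and type theory}

Let $\ST$ be CZF with constants $\su_0\in\su_1\in\cdots$, each denoting a regular set that is a transitive model of CZF and is closed under W-types (cf.~\cite{Aczel}). In particular, each $\su_n$ is closed under dependent sums and products, quotients, bounded separation, and images of functions $I\to\su_n$ with $I\in\su_n$. Unless otherwise stated, we reason in $\ST$.

Let $\HoTT$ be intensional type theory with $\Pi$-, $\Sigma$- and identity types, finite types, natural numbers, W-types and homotopy pushouts. It has univalent universes $\UU_0,\UU_1,\ldots$ \`a la Tarski, each closed under these formers, and each both contained in and an element of the next. Computation rules for point constructors are definitional. Truncations and quotients are definable, and the image of a map from a small type to a locally small type is equivalent to a small type~\cite{Rijke}.

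A \emph{cumulative hierarchy} over $\UU_n$ is an h-set $\VV_n$ with a proposition-valued relation $\in$ satisfying two conditions:
\begin{itemize}
\item $\in$-induction holds;
\item the map $x\mapsto(-\in x)$ is a bijection from $\VV_n$ to the predicates on $\VV_n$ whose total type is equivalent to a type in $\UU_n$.
\end{itemize}
Such a hierarchy exists in $\HoTT$ \cite[\S10.5]{Book}, \cite{Gylterud}. It is unique, by the usual comparison of well-founded extensional relations, and it embeds uniquely in $\VV_{n+1}$ as a transitive subset.

A \emph{set-theoretic sentence} is a first-order sentence in $\in$ and $=$, each of whose quantifiers ranges over one of the $\su_n$. We read it in $\HoTT$ by putting $\VV_n$ for $\su_n$ and truncating $\vee$ and $\exists$.

\subsection{The principle $\WISM$}

A \emph{regular theory} has a set of sorts, a set of finitary relation symbols, and a set of axioms
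\[
\forall\vec x\,\big(\varphi(\vec x)\rightarrow\exists\vec y\,\psi(\vec x,\vec y)\big),
\]
where $\varphi$ and $\psi$ are finite conjunctions of atomic formulas, equations included. Operations, total or with equationally defined domain, are expressed by their graphs. An \emph{instance} in a structure is an axiom together with a tuple satisfying its premiss.

\begin{definition}
$\WISM$ (\emph{weakly initial sets of models}) is the following statement, for each $n$. For every regular theory $T\in\su_n$ there is a set $E\in\su_n$ of models of $T$ such that every model of $T$ receives a homomorphism from some member of $E$.
\end{definition}

If $T$ says only that each sort $i\in I$ is inhabited, its models are the surjections onto $I$, and the statement is WISC. An assumption of this kind is natural here. For example, $\HoTT$ proves that the countable families of two-element sets have a small set of isomorphism classes, and WISC is the usual source of such bounds in set theory.

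The following standard construction needs no choice.

\begin{lemma}\label{lem:chase}
Let $T\in\su_n$ be a regular theory and $X$ a model. Suppose given a function assigning to each instance in $X$ an inhabited set $S\in\su_n$ and an $S$-indexed family of witnesses $\vec y$. From these data one can define a model $X'\in\su_n$ and a homomorphism $X'\to X$.
\end{lemma}

\begin{proof}
Let $X^0$ be the empty structure. Suppose $h\colon X^m\to X$ has been defined. For each instance $\vec x$ in $X^m$, and each $s$ in the set assigned to $h\vec x$, adjoin new elements $\vec y$. Impose the atoms of $\psi(\vec x,\vec y)$ by enlarging the relations and taking a quotient. This defines $X^{m+1}\in\su_n$, and the given witnesses extend $h$ to it. Let $X'$ be the colimit. Every instance in $X'$ comes from a finite stage, and it has a witness at the next stage because its index set is inhabited.
\end{proof}

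\begin{proposition}\label{prop:wism}
Each of the following implies $\WISM$.
\begin{enumerate}[(i)]
\item Dependent choice, together with the presentation axiom: every set in $\su_n$ is an image of a projective set in $\su_n$, for each $n$. In particular, the axiom of choice suffices.
\item Excluded middle, together with small violations of choice~\cite{Blass} with parameter $Z\in\su_0$: every set is an image of $\theta\times Z$ for some ordinal $\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), repeat the preceding construction, adjoining one tuple $\vec y$ for each element of a projective cover of the set of instances in $X^m$. The result does not refer to $X$. It maps to every model by projectivity and dependent choice.

For (ii), fix a surjection $\pi$ from $\theta\times Z$ onto the finite tuples of $X$. For each instance, take the least $\xi$ for which some $\pi(\xi,z)$ is a witness, and let $S\subseteq Z$ consist of all such $z$. Every element of the resulting $X'$ is named by a finite term built from $T$, $Z$ and $\omega$. So $X'$ is isomorphic to a model carried by subquotients of one fixed set in $\su_n$, and these models form a set in $\su_n$.
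\end{proof}

\subsection{Cubical semantics}

Let $\square$ have as objects the sets $[n]=\{0,\ldots,n\}$ and as maps \emph{all} functions. We identify products with objects of $\square$ by the lexicographic order. The interval is represented by $[1]$; it has connections and a reversal. The cofibrations are the decidable sieves. We use the following results, which are available in $\ST$.

\begin{enumerate}[(A)]
\item Presheaves on $\square$, with types the families that carry a uniform composition operation, form a model of $\HoTT$. Its $n$-th universe classifies the types with values in $\su_n$, and its identity types are equivalent to path types~\cite{CCHM,OP,LOPS}; see \cite[\S\S2--3]{CHS} for general sites. The model has higher inductive types, and its universes are closed under them~\cite{CHM,SU}. Those we use have finitely many constructors, each a constructor of a pushout, a W-type or a nullification.

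\item Let $D$ be a pseudo-endomorphism of this model, that is, an action on contexts, types and terms that respects substitution and universe levels and preserves the empty context and context extension up to isomorphism. Let $\alpha\colon\Gamma\to D\Gamma$ be natural. Put $MY\defeq(DY)\alpha$, with unit $\eta_Y\colon Y\to MY$. If $M\eta_Y$ and $\eta_{MY}$ are always equivalences, then $M$ is a lex modality, and the modal types form a model as in (A), with the same contexts \cite{CRS}, \cite[\S2.3]{CHS}.

\item Nullification at a family of types is a modality, and it preserves every universe containing the family and its index type. A modality is lex if and only if identity types of connected types are connected; nullification at propositions is lex. A lex modality preserves identity types and $n$-types, and the maps that it inverts are the connected maps. For a lex nullification, the type of null types in a universe is null~\cite[\S\S2--3]{RSS}. The null types then form a model of $\HoTT$, in which higher inductive types are formed by adjoining the constructors of the nullification~\cite{CRS,CHS}.
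\end{enumerate}

A set $S$ determines a constant presheaf $\Delta S$, and a family of sets over $I$ determines a type over $\Delta I$. We call these types \emph{discrete}. They are h-sets, and $\Delta$ preserves dependent sums and products, equality, finite sets and the natural numbers. A \emph{point} of a presheaf is an element at $[0]$. Since $[0]$ is terminal, the points of a closed type are its closed terms, and a section over $\Delta I$ is an $I$-indexed family of points.

\section{Types and their points}\label{sec:points}

A \emph{word} in $I\in\square$ is a map $w\colon[n]\to I$, and a \emph{face} is a strictly increasing map. Every map factors uniquely as $ds$, with $d$ a face and $s$ a split surjection. Hence a partial element over a decidable sieve amounts to a finite family of elements $y_d$, one for each face $d$ in the sieve, such that $y_{dd'}=y_d\cdot d'$. Its value at $ds$ is $y_d\cdot s$. The same holds for partial paths.

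Let $D\Gamma(I)$ be the set of families $\gamma_w\in\Gamma([n])$, indexed by the words $w\colon[n]\to I$, such that $\gamma_{wd}=\gamma_w\cdot d$ for every face $d$. Restriction is given by $(\gamma\cdot f)_w=\gamma_{fw}$. Similarly, let $DY(I,\gamma)$ consist of the face-compatible families $y_w\in Y([n],\gamma_w)$. This defines a pseudo-endomorphism on presheaves, pointed by $\alpha(\gamma)_w=\gamma\cdot w$.

\begin{lemma}\label{lem:M}
The operation $D$ satisfies the hypotheses of (B), and discrete types are $M$-modal.
\end{lemma}

\begin{proof}
We first equip $DY$ with composition. A problem at stage $I$ consists of a path $p\in D\Gamma(I\times[1])$, a partial path $v$ over a sieve $\varphi$, and a compatible starting element $y$. For a word $w\colon[n]\to I$, write $w^+$ for the word $w\times[1]$. The two ends $[n]\to[n]\times[1]$ are faces, and so is $d\times[1]$ for every face $d$. Therefore the components of $v$ at $(wd)^+$, for $wd\in\varphi$, form a partial path in $Y$ over $w^*\varphi$. It lies above $p_{w^+}$ and starts at $y_w$. Let $y'_w$ be its composite in $Y$.

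The problem for $wd$ is the restriction along $d$ of the problem for $w$, so $y'$ is face-compatible. It agrees with $v$ on $\varphi$. Restricting the original problem along $f$ only replaces $w$ by $fw$, so the operation is uniform.

Next, an element of $MMY$ is a family $U(w,v)$, indexed by $w\colon[n]\to I$ and $v\colon[l]\to[n]$, such that $U(w,vd)=U(w,v)\cdot d$ and $U(wd,v)=U(w,dv)$ for faces $d$. We have
\[
\eta_{MY}(u)(w,v)=u_{wv},\qquad M\eta_Y(u)(w,v)=u_w\cdot v.
\]
To connect these maps, let $e\colon I\to[1]$, and form the ordered sum of
\[
J_0=\{t\in[l]\mid ewv(t)=0\}\quad\text{and}\quad J_1=\{j\in[n]\mid ew(j)=1\}.
\]
Let $x\colon J_0+J_1\to I$ be $wv$ on $J_0$ and $w$ on $J_1$. Let $c\colon[l]\to J_0+J_1$ send $t$ to itself if $t\in J_0$, and to $v(t)\in J_1$ otherwise. Then $xc=wv$, and we put
\[
H(u,e)(w,v)\defeq u_x\cdot c.
\]
Passing to a face of $v$ or of $w$ replaces $J_0+J_1$ by a face of it, compatibly with $x$ and $c$. So $H(u,e)$ lies in $MMY$, and it is natural in $I$. It equals $\eta_{MY}(u)$ at $e=0$ and $M\eta_Y(u)$ at $e=1$.

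The map $\mu(U)_w=U(w,1)$ is a retraction of $\eta_{MY}$. Applying $H$ to the type $MY$ gives
\[
\eta_{MY}\circ\mu=M\mu\circ\eta_{MMY}\sim M\mu\circ M\eta_{MY}=1.
\]
Thus $\eta_{MY}$ is an equivalence, and so is $M\eta_Y$.

Finally, any two words are faces of their concatenation. A face-compatible family in a discrete type is therefore constant.
\end{proof}

Write $\PP$ for the model of $M$-modal types. From now on, types, truncations and the universes $\UU_n$ are those of $\PP$, unless otherwise indicated.

\begin{lemma}\label{lem:points}
Let $Y$ be a type over $\Gamma$.
\begin{enumerate}[(i)]
\item A section of $\tr Y$ can be defined from a function assigning to each point $\gamma$ of $\Gamma$ a point of $Y(\gamma)$, and conversely.
\item If $Y$ is $\infty$-connected, then it is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\partial[n]$ be the sieve of non-surjective maps. Suppose we have an operation that extends, for each $\gamma\in\Gamma([n])$, every partial element of a type $Z$ over $\partial[n]$. By recursion on $n$ we obtain elements $s(\gamma)\in Z([n],\gamma)$ commuting with faces. These form a section of $MZ$, and hence give a section of $Z$. We use this observation in both parts.

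(i) Given the function, transport its value at $\gamma\cdot0$ along the contraction of $[n]$ to the vertex $0$. This gives an element of $\tr Y$ over $\gamma$. An inhabited proposition is contractible, so its partial elements extend, and the observation applies.

Conversely, put $\nabla Y(I,\gamma)=\prod_{i\in I}Y([0],\gamma\cdot i)$. This family has a composition operation: at a vertex in $\varphi$ use the given value, and at any other vertex transport in $Y$. It is a proposition. It is modal, because evaluation at one-letter words gives a map $M\nabla Y\to\nabla Y$. So $Y\to\nabla Y$ factors through $\tr Y$, and $\nabla Y$ has the same points as $Y$.

(ii) The identity types of $Y$ are again $\infty$-connected, so it suffices to show that every $\infty$-connected type has a section. Fix $\gamma\in\Gamma([n])$. For a decidable sieve $\psi$, let $Y^\psi$ be the closed fibrant presheaf of sections over $\psi$. Restriction to a smaller decidable sieve is a fibration.

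We claim that $Y^\psi$ is modal and $\infty$-connected, by induction on the number of faces in $\psi$. The empty case is trivial. Otherwise let $J$ be a maximal face, and let $\psi'$ be the result of removing it. Then $Y^\psi$ is the homotopy pullback of $Y^{\psi'}\to Y^{\partial J}\leftarrow Y^J$. As $J$ contracts to a vertex, $Y^J$ is equivalent to a fiber of $Y$. Both properties are preserved by pullbacks, which proves the claim.

The fibers of $Y^{[n]}\to Y^{\partial[n]}$ are therefore merely inhabited. Part (i) supplies the required extension operation.
\end{proof}

By part (i), to prove a proposition in a context it suffices to prove its closed instances by an explicit construction. We call this \emph{arguing pointwise}. Two facts about $\PP$ follow immediately.
\begin{enumerate}[(P1)]
\item Discrete types satisfy choice: $(\Pi s:\Delta S)\tr{Y(s)}\to\tr{(\Pi s:\Delta S)Y(s)}$.
\item Every $A:\UU_n$ merely admits a surjection from some $\Delta S$ with $S:\Delta\su_n$. Pointwise, $S$ is the set of points of $A$.
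\end{enumerate}
Both hold whatever the metatheory is. In particular, the h-sets of $\PP$ are not in general the ambient sets.

\section{Recovering the ambient sets}\label{sec:sets}

\subsection{Preliminary example}

Let $\KK$ be a set of inhabited sets, and let $\OO$ be nullification at the propositions $\tr{\Delta S}$, for $S:\Delta\KK$. When we prove a $\OO$-modal proposition pointwise, we may assume given an element of any specified member of $\KK$.

Consider a formula $\psi$ whose quantifiers range over sets. Its \emph{witness sets} are the sets $\{x\in X\mid\chi(x)\}$ and $\{i\in\{0,1\}\mid\chi_i\}$, for subformulas $\exists x\in X\,\chi$ and $\chi_0\vee\chi_1$, at all values of the parameters. Write $[\psi]=\{0\mid\psi\}$.

\begin{lemma}\label{lem:transfer}
Discrete types are $\OO$-modal. Suppose that $\KK$ contains all the inhabited witness sets of $\psi$. Interpret $\psi$ among $\OO$-modal types, using the discrete types associated with its sets and atomic relations. Then the interpretation is equivalent to $\Delta[\psi]$.
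\end{lemma}

\begin{proof}
Pointwise, a map $\tr{\Delta S}\to\Delta X$ gives a constant function $S\to X$. This has a unique value, since $S$ is inhabited. So $\Delta X$ is modal.

For the second claim, use induction on $\psi$. The functor $\Delta$ commutes with $\bot$, $\wedge$, $\to$ and $\forall$. The formula $\exists x\,\chi$ is interpreted by $\OO\tr{\Delta S}$, where $S$ is its witness set. This implies the modal proposition $\Delta[\exists x\,\chi]$. Conversely, a point of the latter shows that $S\in\KK$, so that $\OO\tr{\Delta S}$ holds. Disjunction is treated in the same way.
\end{proof}

The method of Swan and Uemura~\cite{SU} now gives a first conservativity result.

\begin{proposition}\label{prop:finite}
Every sentence $\varphi$ of arithmetic in finite types that is provable in $\HoTT$ is provable in $\ST$.
\end{proposition}

\begin{proof}
Let $\KK\in\su_0$ consist of the inhabited witness sets of $\varphi$. Then $\OO$ preserves every universe, so its modal types model $\HoTT$. The finite types are interpreted by the corresponding discrete types. By Lemma~\ref{lem:transfer}, a proof of $\varphi$ yields a point of $\Delta[\varphi]$.
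\end{proof}

This argument does not reach sentences that quantify over propositions or over sets, nor does it validate resizing. For those purposes $\KK$ must contain the witness sets arising from every type of the model. Then $\KK$ lies above the universes that we wish to interpret, and $\OO$ no longer preserves them.

\subsection{Weakly contractible types}

Fix a number $k$, put $N=k+1$, and let $\KK$ be the set of \emph{all} inhabited members of $\su_N$. Define
\[
\loc Y\defeq\tr{(\Sigma S:\Delta\KK)(\Delta S\to Y)}.
\]
This proposition is $\OO$-modal. Indeed, pointwise a map $\Delta S\to\loc Y$ gives sets $S_s\in\KK$ and maps $\Delta S_s\to Y$, and $\sum_{s\in S}S_s$ belongs to $\KK$. It follows that $\loc Y\simeq\OO\tr Y$. We read $\loc Y$ as ``$Y$ is \emph{locally} inhabited''. Something that exists locally may be assumed given whenever the goal is a $\OO$-modal proposition.

\begin{definition}
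A type is \emph{weakly contractible} if it and all its iterated identity types are locally inhabited. Let $L$ be nullification at the weakly contractible types in $\UU_N$.
\end{definition}

The modalities $\OO$ and $L$ act on $\UU_m$ for $m>N$. Only finitely many such levels will occur, and we suppress them when they do not matter.

Since $\OO$ is lex, $\OO\tr X_r$ is the reflection of $X$ into the $\OO$-modal $r$-types. Its identity types at elements coming from $x,y:X$ are $\OO\tr{x=y}_{r-1}$. By induction on $r$, a type $X$ is therefore weakly contractible if and only if every $\OO\tr X_r$ is contractible. Consequently, \emph{truncated $\OO$-modal types are $L$-modal}. Also, $L$-modal types are $\OO$-modal, because $\tr{\Delta S}$ is weakly contractible for $S:\Delta\KK$.

We now express weak contractibility by a regular theory. For a closed type $A$ in $\UU_n$, where $n\leq N$, let $T_A\in\su_n$ have a sort for each $I\in\square$ and $a\in A(I)$, and the following operations and axioms.
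\begin{itemize}
\item Restriction operations, with the functor laws.
\item For each path in $A$ and each decidable sieve, a composition operation, with its boundary and uniformity equations. An open box is given by finitely many elements subject to finitely many equations, so this is a finitary partial operation.
\item For each point $a$ of $A$, axioms saying that the fiber over $a$ has a point, and that any two parallel $r$-cells in it are joined by an $(r+1)$-cell. Here an $r$-cell is a point of an $r$-fold iterated path type, that is, an element at $[1]^r$ satisfying finitely many equations.
\end{itemize}
Every model of $T_A$ is in particular a fibrant family over $A$.

\begin{lemma}\label{lem:theory}
\leavevmode
\begin{enumerate}[(i)]
\item If $K\in\su_m$ is a model of $T_A$, where $m\leq N$, then $MK$ is a family of weakly contractible types in $\UU_m$.
\item From a closed family $F$ of weakly contractible types over $A$, of any size, one can define a model $F'\in\su_N$ of $T_A$ and a fiberwise map $F'\to F$.
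\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $M$ is lex and the goal is $M$-modal, it suffices to consider parallel cells coming from $K$. Pointwise, the cells joining them form an inhabited set in $\su_N$.

(ii) By Lemma~\ref{lem:points}(i), the proof of weak contractibility assigns to each instance of an axiom of the third group a set $S\in\KK$ and an $S$-indexed family of witnesses. The other axioms have unique witnesses in $F$. Apply Lemma~\ref{lem:chase}.
\end{proof}

\begin{proposition}\label{prop:L}
A type of any size is $L$-connected if and only if it is weakly contractible. Hence $L$ is lex, and the $L$-modal types satisfy Whitehead's principle.
\end{proposition}

\begin{proof}
As truncated $\OO$-modal types are $L$-modal, we have $\OO\tr X_r\simeq\OO\tr{LX}_r$ for all $r$. So $X$ is weakly contractible if and only if $LX$ is. It remains to show that a weakly contractible modal type $X$ is contractible.

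Let $Z$ be $X$ or one of its iterated identity types. It is modal and weakly contractible. Pointwise, Lemma~\ref{lem:theory} with $A=1$ gives a map to $Z$ from a weakly contractible type in $\UU_N$. By nullity this map is constant, so we obtain a point of $Z$. Thus $X$ is $\infty$-connected in $\PP$, and it is contractible by Lemma~\ref{lem:points}(ii).

Weakly contractible types are closed under identity types, so $L$ is lex by (C). Among $L$-modal types, weak contractibility means $\infty$-connectedness.
\end{proof}

\subsection{Small types}

From now on we assume $\WISM$, and let $n\leq k$. The principle is used only through the next lemma.

\begin{lemma}\label{lem:refine}
Let $A:\UU_n$. Locally there are $E:\UU_n$ and weakly contractible types $K(e,a):\UU_n$, for $e:E$ and $a:A$, with the following property. For every family $F$ of weakly contractible types over $A$, locally there are $e:E$ and a fiberwise map $K(e,a)\to F(a)$.
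\end{lemma}

\begin{proof}
We argue pointwise. Consider the sets $E_0\in\su_n$ of models of $T_A$ that are weakly initial among the models in $\su_n$. They form a member of $\su_N$, which is inhabited by $\WISM$. So we may assume one of them given. Put $E=\Delta E_0$ and $K(e,-)=Me$, using Lemma~\ref{lem:theory}(i).

To verify the property we again argue pointwise. Take $F'\to F$ from Lemma~\ref{lem:theory}(ii). By $\WISM$, some model in $\su_n$ maps to $F'$, and hence so does some member of $E_0$. Thus the pairs consisting of $e\in E_0$ and a homomorphism $e\to F'$ form an inhabited set in $\su_N$. Each pair gives a map $Me\to F$, since $F$ is $M$-modal.
\end{proof}

\begin{lemma}\label{lem:collect}
Let $A:\UU_n$, and let $Y(a)$ be locally inhabited for every $a:A$. Locally there are $P:\UU_n$, a map $q\colon P\to A$ with locally inhabited fibers, and an element of $(\Pi p:P)Y(qp)$.
\end{lemma}

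\begin{proof}
The propositions $\tr{Y(a)}$ are weakly contractible. Lemma~\ref{lem:refine} gives maps $K(a)\to\tr{Y(a)}$, with $K(a):\UU_n$ weakly contractible. Cover $(\Sigma a:A)K(a)$ by a discrete type $P$ using (P2), and apply (P1).
\end{proof}

Let $R$ be a family of weakly contractible types in $\UU_n$, indexed by a type in $\UU_n$. Write $L_R$ for nullification at $R$; it \emph{does} preserve $\UU_n$. Every $L$-modal type is $R$-null, so $LL_RB\simeq LB$.

\begin{definition}
The family $R$ is \emph{adequate} for a type $A$ if $(\Pi a:A)F(a)$ is weakly contractible whenever every $F(a)$ is $R$-null and weakly contractible.
\end{definition}

Adequacy is a $\OO$-modal proposition, and it is preserved by enlarging $R$. If $R$ is adequate for $A$, it is also adequate for $L_RA$, by the induction principle of the modality $L_R$.

\begin{lemma}\label{lem:adequate}
\leavevmode
\begin{enumerate}[(i)]
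\item For $I:\UU_n$ and $B\colon I\to\UU_n$, locally there is an $R$ that is adequate for every $B(i)$.
\item If $R$ is adequate for $A$ and $Z$ is a family of $R$-null types over $A$, then
\[
(\Pi a:A)Z(a)\longrightarrow(\Pi a:A)LZ(a)
\]
is $L$-connected. Its codomain is therefore the $L$-reflection of its domain.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a single type $A$, let $R$ consist of the types $K(e,a)$ of Lemma~\ref{lem:refine}. Let $F$ be a family of $R$-null weakly contractible types. Locally there is a fiberwise map $K(e,a)\to F(a)$, and nullity turns it into a section of $F$. So the product of $F$ is locally inhabited. Its iterated identity types are products of families of the same kind, so it is weakly contractible.

For a family $B$, Lemma~\ref{lem:collect} gives $q\colon P\to I$ and families $R_p$ adequate for $B(qp)$. Their union is adequate for every $B(i)$, because the fibers of $q$ are locally inhabited.

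(ii) The fibers of $Z(a)\to LZ(a)$ are $R$-null, and they are weakly contractible by Proposition~\ref{prop:L}. The fibers of the displayed map are products of these over $A$.
\end{proof}

The next lemma will allow us to choose small representatives coherently.

\begin{lemma}\label{lem:universe}
Let $I:\UU_n$ and $B\colon I\to\UU_n$, and let $R$ be adequate for every $B(i)$. Let $\WW$ be the image in $\UU_n$ of $i\mapsto L_RB(i)$. If $Y$ is locally equivalent to some $LB(i)$, then
\[
(\Sigma C:\WW)\,(LC\simeq Y)
\]
is weakly contractible.
\end{lemma}

\begin{proof}
This type is locally inhabited. By univalence, its identity types are fibers of the maps $(C\simeq C')\to(LC\simeq LC')$, for $C,C':\WW$. We show that these maps are $L$-connected.

The members of $\WW$ are $R$-null, and $R$ is adequate for them. So $(C\to C')\to(LC\to LC')$ is $L$-connected by Lemma~\ref{lem:adequate}(ii). It remains to show that if $Lf$ is an equivalence, then locally $f$ is one. The fibers of such an $f$ are $R$-null and weakly contractible. By adequacy, $f$ locally has a section $s$. Now $Ls$ is an equivalence too, so $s$ locally has a section. Hence $s$ and $f$ are equivalences.
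\end{proof}

\begin{definition}
An $L$-modal type is \emph{$n$-small} if it is locally equivalent to $LA$ for some $A:\UU_n$. Let $\UU'_n$ be the type of $n$-small $L$-modal types in $\UU_{N+1+n}$.
\end{definition}

Smallness is a modal proposition. So $\UU'_n$ is univalent, and it is $L$-modal by (C). The shift of levels makes $\UU'_n$ an element of $\UU_{N+1+(n+1)}$.

\begin{proposition}\label{prop:closure}
In the model of $L$-modal types, the $n$-small types include the finite types and the natural numbers. They are closed under identity types, $\Sigma$-types, $\Pi$-types, pushouts and W-types. For $n<k$, the type $\UU'_n$ is $(n+1)$-small.
\end{proposition}

\begin{proof}
Each goal is a modal proposition, so we use local existence freely. The finite types and the natural numbers are discrete, hence modal and small.

\emph{Identity types.} For elements of $LA$ we may assume that they are $\eta a$ and $\eta b$. Then $(\eta a=\eta b)\simeq L(a=b)$.

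\emph{Presenting a family.} Let $X$ be $n$-small, and let $Y$ be a family of $n$-small types over $X$. We claim that locally there are $A:\UU_n$, an $L$-connected map $p\colon A\to X$, and a family $B\colon A\to\UU_n$ with
\begin{equation}\label{eq:present}
LB(a)\simeq Y(pa).
\end{equation}
Write $X\simeq LA_0$. By Lemma~\ref{lem:collect} there is a family of types in $\UU_n$, indexed by a type in $\UU_n$, such that each $Y(\eta a)$ is locally the reflection of one of them. Choose $R$ adequate for this family, and form $\WW$ as in Lemma~\ref{lem:universe}. The types
\[
F(a)\defeq(\Sigma C:\WW)\,(LC\simeq Y(\eta a))
\]
are weakly contractible. Lemma~\ref{lem:refine} gives maps $K(a)\to F(a)$, with $K(a):\UU_n$ weakly contractible. Take $A=(\Sigma a:A_0)K(a)$. The maps to $F$ provide $B$ and \eqref{eq:present}.

\emph{Sums.} The map $(\Sigma a:A)B(a)\to(\Sigma x:X)Y(x)$ is $L$-connected, and its codomain is modal.

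\emph{Products.} Choose $R$ adequate for $A$. By Lemma~\ref{lem:adequate}(ii),
\[
(\Pi x:X)Y(x)\simeq(\Pi a:A)LB(a)\simeq L\big((\Pi a:A)L_RB(a)\big).
\]

\emph{Pushouts.} Consider a span $LA_1\leftarrow LA_0\to LA_2$ with $A_i:\UU_n$. For $a:A_0$, the lifts of its two images to $A_1$ and $A_2$ form a weakly contractible type. Lemma~\ref{lem:refine} therefore gives an $L$-connected map $A'_0\to A_0$ in $\UU_n$ over which the span lifts to $A_1\leftarrow A'_0\to A_2$. The modal pushout is the reflection of the pushout of this span.

\emph{W-types.} Present $Y$ as in \eqref{eq:present}, and choose $R$ adequate for every $B(a)$. Let $W:\UU_n$ be the higher inductive type with a constructor $\wsup(a,f)$, for $a:A$ and $f\colon B(a)\to W$, and with the constructors that make it $R$-null. By Lemma~\ref{lem:adequate}(ii), the map
\[
\pi\colon(\Sigma a:A)(B(a)\to W)\longrightarrow(\Sigma x:X)(Y(x)\to LW)
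\]
is $L$-connected. So $\eta\circ\wsup$ extends along $\pi$ to an algebra structure on $LW$.

Let $C$ be a modal family over $LW$, equipped with an induction step. The family $C\circ\eta$ is $R$-null. Also, by \eqref{eq:present}, induction hypotheses indexed by $B(a)$ are equivalent to induction hypotheses indexed by $Y(pa)$. Induction on $W$ therefore gives a section of $C\circ\eta$, which extends to a section of $C$. The computation rule for this section holds propositionally on arguments of the form $\pi(a,f)$. It is an equation in a modal type and $\pi$ is connected, so it holds on all arguments.

Thus $LW$ satisfies, among modal types, the rules for a W-type with the propositional computation rule. By the main theorem of~\cite{AGS}, these rules characterize the homotopy-initial algebra. Hence $LW$ is equivalent to the W-type of $Y$ in the modal model.

\emph{Universes.} Apply Lemmas~\ref{lem:adequate} and~\ref{lem:universe} at level $n+1$, to the inclusion $\UU_n\to\UU_{n+1}$. The resulting $\WW$ is the image of a type in $\UU_{n+1}$ in a locally small type, so it is equivalent to a type in $\UU_{n+1}$. The map $\WW\to\UU'_n$ sending $C$ to $LC$ has weakly contractible fibers. Hence $\UU'_n\simeq L\WW$.
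\end{proof}

\subsection{The main theorem}

We interpret types as $L$-modal types and universes as the $\UU'_n$, decoded by the first projection. A code for a type former consists of the actual type together with its proof of smallness from Proposition~\ref{prop:closure}. Decoding therefore commutes strictly with the type formers and with the inclusions of universes. In this model the propositional truncation of $Y$ is $\loc Y$, so ``merely'' means ``locally''.

\begin{theorem}\label{thm:main}
For each $k$, the theory $\ST+\WISM$ defines a model of $\HoTT$ with universes $\UU'_0,\ldots,\UU'_k$ that satisfies Whitehead's principle and has the following properties for $n<k$.
\begin{enumerate}[(i)]
\item The h-sets in $\UU'_n$ are exactly the types that are merely equivalent to $\Delta S$ for some $S:\Delta\su_n$.
\item The cumulative hierarchy over $\UU'_n$ is $\Delta\su_n$, with the ambient membership relation.
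\item A set-theoretic sentence that mentions only $\su_0,\ldots,\su_{k-1}$ holds in the model if and only if it is true.
\end{enumerate}
\end{theorem}

\begin{proof}
The model has just been described, and Whitehead's principle is Proposition~\ref{prop:L}.

(i) Each $\Delta S$ is modal and $n$-small. Conversely, let $A:\UU_n$ and suppose that $LA$ is an h-set. Arguing pointwise, let $S\in\su_n$ be the set of points of $A$ modulo the existence of a path. All vertices of a cell lie in one class, so there is a map $q\colon A\to\Delta S$.

The fibers of $q$ are locally inhabited, because each class is an inhabited set in $\su_N$. Similarly, if $qa=qb$ for points $a$ and $b$, then the paths from $a$ to $b$ form an inhabited set in $\su_N$. So $qa=qb$ implies $\loc{a=b}$. The induced map $LA\to\Delta S$ is thus an embedding of modal h-sets with locally inhabited fibers, and hence an equivalence.

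(ii) All inhabited witness sets of formulas over $\su_0,\ldots,\su_{k-1}$ belong to $\KK$. Lemma~\ref{lem:transfer} therefore applies to these formulas, and in particular membership is extensional. The members of $x:\Delta\su_n$ form the small type $\Delta x$.

Let $Q$ be a predicate on $\Delta\su_n$ with $n$-small total type. By (i), it is locally the image of a map $\Delta S\to\Delta\su_n$, that is, of an element $f$ of $\Delta(\su_n^S)$. The image of $f$ belongs to $\su_n$, and its members are the elements that satisfy $Q$.

For $\in$-induction we argue pointwise. A closed proof of the induction step for $Q$ turns points of $Q(y)$, for all $y\in x$, into a point of $Q(x)$. By $\in$-recursion in $\ST$ we obtain a point of every $Q(x)$, which is a section of $Q$.

(iii) By (ii) and Lemma~\ref{lem:transfer}, the interpretation of a sentence $\varphi$ is equivalent to $\Delta[\varphi]$.
\end{proof}

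\subsection{Conservativity}

\begin{corollary}\label{cor:cons}
Let $T\cup\{\varphi\}$ be a set of set-theoretic sentences. If $\HoTT+T$ proves $\varphi$, then so does $\ST+\WISM+T$. In particular, if $T$ contains the set-theoretic sentences provable in $\ST+\WISM$, then $\HoTT+T$ is a conservative extension of $T$.
\end{corollary}

\begin{proof}
A derivation uses finitely many universes and a finite conjunction $\tau$ of members of $T$. For large enough $k$, Theorem~\ref{thm:main} gives a proof of $\tau\to\varphi$ in $\ST+\WISM$. In the second situation, this sentence belongs to $T$.
\end{proof}

The restriction to the language of membership loses nothing. By parts (i) and (ii) of the theorem, every h-set of the model is merely equivalent to the type of members of an ambient set. First-order statements about arbitrary h-sets and functions therefore transfer as well. We record the main cases.

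\begin{corollary}\label{cor:axioms}
The first assertion of Corollary~\ref{cor:cons} remains true if we add Whitehead's principle to $\HoTT$. It also remains true if we add any of the following pairs of axioms, to $\HoTT$ and to $\ST$ respectively:
\begin{enumerate}[(i)]
\item propositional resizing, and the axiom that every subset of $\{0\}$ lies in $\su_0$;
\item excluded middle for propositions, and excluded middle;
\item the axiom of choice for h-sets, and the axiom of choice.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}(i), a proposition in $\UU'_n$ is merely of the form $\Delta P$ with $P\subseteq\{0\}$. A surjection of h-sets is merely of the form $\Delta f$, with $f$ a surjection. Each type-theoretic axiom is a proposition, and so follows from its ambient counterpart.
\end{proof}

Case (iii) is the consequence of the simplicial model recalled in the Introduction. Case (i) applies to univalent foundations with resizing over intuitionistic set theory, and the corollary allows any further axioms about sets. Classically, the hypothesis $\WISM$ can be removed for the sentences of ordinary mathematics. Let $\mathsf{ZF}_\omega$ be ZF with ordinals $\omega<\kappa_0<\kappa_1<\cdots$ such that each $V_{\kappa_n}$ satisfies second-order ZF.

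\begin{corollary}
$\HoTT$ with excluded middle and $\mathsf{ZF}_\omega$ prove the same sentences of higher-order arithmetic.
\end{corollary}

\begin{proof}
Work in $\mathsf{ZF}_\omega$. The inner model $L(V_{\omega+\omega})$ has the same higher-order arithmetic, and it satisfies $\mathsf{ZF}_\omega$ with the same $\kappa_n$. It satisfies small violations of choice with parameter $V_{\omega+\omega}$. By Proposition~\ref{prop:wism} it is a model of $\ST+\WISM$ with excluded middle, and Corollary~\ref{cor:axioms} applies.

Conversely, under excluded middle every proposition is small. Each $\VV_m$ is then a model of ZF~\cite[\S10.5]{Book}, in which the earlier $\VV_n$ are models of second-order ZF. Any given proof in $\mathsf{ZF}_\omega$ can be carried out in $\VV_m$ for large enough $m$.
\end{proof}

\section{Future work}\label{sec:future}

Three questions are left open by these results.

\begin{enumerate}
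\item Is $\HoTT$ with resizing conservative over IZF with universes for higher-order arithmetic, without $\WISM$? Our classical argument passes to an inner model, and we know of no intuitionistic substitute for that step.

\item Can $\WISM$ be weakened to WISC in Theorem~\ref{thm:main}? We apply it only to the theories $T_A$. These require infinitely many successive refinements of covers, whereas WISC directly provides only finitely many.

\item The argument for W-types in Proposition~\ref{prop:closure} uses only that the arities form a small family. We expect it to extend to general higher inductive and inductive-inductive types, and the conservativity theorem to extend with it.
\end{enumerate}

\end{document}
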